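\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\en}{\mathsf e}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Stieltjes--Wigert ensemble and the plasma on a cylinder]{Absence of phase transitions for the general $\beta$ Stieltjes--Wigert ensemble, the plasma on a cylinder and the Laughlin state}
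\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Stieltjes--Wigert ensemble describes two-dimensional Coulomb charges restricted to a line on a cylinder. Like the one-component plasma on the whole cylinder, it is exactly solvable at $\beta=2$. We treat both systems, and also jellium in a tube of any dimension, for every $\beta>0$ and every width. All correlation functions converge exponentially fast in the bulk and at the edge, and cluster exponentially. Their limits and the free energy are real analytic in the temperature and the width. The density is periodic, with least period the spacing per particle, for all widths outside a discrete set. It follows that the Laughlin state, at every filling $1/p$, has a finite correlation length on a cylinder of any radius and no phase transition as the radius varies. This answers questions of Jansen, Lieb and Seiler, and of Jansen. We also determine both tails of the law of the leftmost particle in the Stieltjes--Wigert ensemble, proving and extending a prediction recorded by Forrester. The proofs rest on a Hilbert--Schmidt transfer operator acting on a Fock space.
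\end{abstract}
\maketitle

\section{Introduction}\label{s1}
A gas on the line with harmonic confinement and pair potential $-\log|\sinh(\pi(x-x')/L)|$ has, at inverse temperature $\beta$, a probability density function (PDF) proportional to
\begin{equation}\label{SW}
\prod_{l=1}^N e^{-\beta c x_l^2/2}\prod_{1\le j<k\le N}\Big|\sinh\frac{\pi(x_k-x_j)}{L}\Big|^\beta .
\end{equation}
For $\beta=2$ this is the Stieltjes--Wigert ensemble, whose appearances in random matrix theory, non-intersecting Brownian motion and Chern--Simons theory are reviewed by Forrester \cite{Fo22}. The pair potential is the Coulomb potential of a cylinder of circumference $L$, evaluated along a line parallel to the axis. If the charges are free to move over the whole cylinder, with coordinates $z=x+iy$ and $y$ taken modulo $L$, the Boltzmann factor becomes
\begin{equation}\label{OCP}
\prod_{l=1}^N e^{-\beta c x_l^2/2}\prod_{1\le j<k\le N}\Big|\sinh\frac{\pi(z_k-z_j)}{L}\Big|^\beta .
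\end{equation}
This is the one-component plasma with background density $c/2\pi$. When $\beta=2p$ with $p$ a positive integer, it is also the squared modulus of Laughlin's wave function at filling $1/p$.

At $\beta=2$ both systems are determinantal. Their bulk and edge limits for $N\to\infty$ with $L$ fixed are known explicitly; see \cite{Fo94,TK14,Fo22,Li26} for (\ref{SW}) and \cite{CFS83} for (\ref{OCP}). The formulas describe a crystal. The density has period $2\pi/cL$, the limits are reached exponentially fast, and the truncated correlations decay at least exponentially. For the strictly one-dimensional jellium, with pair potential $-|x|$, Kunz \cite{Ku74} obtained a crystal without a phase transition by a transfer operator method. Our interest is in whether this picture holds for (\ref{SW}) and (\ref{OCP}) at all $\beta$ and $L$. For (\ref{OCP}) there is reason to ask, since the planar plasma, approached as $L\to\infty$, is expected to freeze at large $\beta$.

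Periodicity for tubes at general coupling was conjectured in \cite{AGL01} and studied numerically in \cite{SWK04}. Aizenman, Jansen and Jung \cite{AJJ10} proved that limit states break translation invariance at all temperatures and widths. Their argument gives neither convergence nor decay of correlations, and does not show whether the density detects the broken symmetry. More is known at $\beta=2p$. Jansen, Lieb and Seiler \cite{JLS09} proved analyticity, exponential clustering and periodicity of the density on thin cylinders, and raised the problem of excluding a phase transition as the radius grows. Jansen \cite{Ja12} obtained convergence and clustering, without a rate, for all radii. She left three questions open for thick cylinders: is there a phase transition, is the correlation length finite, and does the density have the full period? The recent exponential clustering theorem of Schraven and Warzel \cite{SW26} again requires a thin cylinder. In other geometries, exponential decay is now known for the planar plasma in a restricted range of temperatures \cite{BL26}, and a spectral gap at filling $1/3$ has been announced for the sphere \cite{OA26}. We use neither result.

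We work with a model containing both (\ref{SW}) and (\ref{OCP}). Let the cross-section $Y$ be a compact metric space, with a probability measure $\nu$ of full support. Given a sequence of numbers $0<\mu_1\le\mu_2\le\cdots$ and real continuous functions $f_n$ on $Y$, set
\begin{equation}\label{v}
v(x;y,y')=\sum_n e^{-\mu_n x}f_n(y)f_n(y'),\qquad \Re x>0 .
\end{equation}
We make two assumptions.
\begin{itemize}
\item[(A)] For all $x>0$ we have $\sum_n(1+\|f_n\|_\infty^2)e^{-\mu_nx}<\infty$. The $f_n$ sharing a value of $\mu_n$ are linearly independent.
\item[(B)] Each point of $(0,\infty)^2$ has a complex neighbourhood such that $\Re\big(\beta v(hs;y,y')\big)$ is bounded below for $(\beta,h)$ in this neighbourhood, $0<s\le1$ and $y,y'\in Y$.
\end{itemize}
For points $r=(t,y)$ of $\mathbb R\times Y$ write $V(r,r')=v(h|t-t'|;y,y')$. Consider, with respect to $\prod_j dt_j\,\nu(dy_j)$ on $t_1<\cdots<t_N$, the PDF
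\begin{equation}\label{PDF}
\frac{e^{-\beta H_N}}{Z_N},\qquad H_N=\frac h2\sum_{j=1}^N\big(t_j-j+\tfrac12\big)^2+\sum_{1\le j<k\le N}V(r_j,r_k).
\end{equation}
One may also impose either or both of the hard walls $t_1\ge0$ and $t_N<N$. It is shown in Section \ref{s2} that (\ref{SW}) and (\ref{OCP}) are of this form, with
\begin{equation}\label{units}
x=\frac{2\pi}{cL}\Big(t-\frac N2\Big),\qquad h=\frac{4\pi^2}{cL^2},
\end{equation}
and that so is jellium in a tube of any dimension.

For a configuration $\xi$ of $k\ge1$ points, let $\rho_N(\xi)$ be the $k$-point correlation function of (\ref{PDF}), and let $\xi+m$ denote the translate in $t$. Configurations are always taken to have distinct $t$ coordinates, which excludes only a null set.

\begin{theorem}\label{T1}
Assume {\rm (A)} and {\rm (B)}. For all $\beta,h>0$ there are $C<\infty$ and $0<\theta<1$ such that the following hold.
\begin{itemize}
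\item[(i)] We have $Z_N=\kappa\lambda^N(1+O(\theta^N))$ with $\kappa,\lambda>0$.
\item[(ii)] There are functions $\rho_{\rm edge}$ and $\rho_{\rm bulk}$, with $\rho_{\rm bulk}(\xi+1)=\rho_{\rm bulk}(\xi)$, such that for $0\le d\le N$ and $\xi$ with $k$ points
\begin{align*}
|\rho_N(\xi)-\rho_{\rm edge}(\xi)|&\le C^k\theta^d\quad\text{if $\xi$ lies in $t\le N-d$},\\
|\rho_{\rm edge}(\xi)-\rho_{\rm bulk}(\xi)|&\le C^k\theta^d\quad\text{if $\xi$ lies in $t\ge d$}.
\end{align*}
Neither $\lambda$ nor $\rho_{\rm bulk}$ depends on the choice of walls.
\item[(iii)] Let $\xi,\xi'$ have $k$ points in total, with $\xi'$ lying at least $d$ to the right of $\xi$. Then for $\rho$ equal to any of $\rho_N$, $\rho_{\rm edge}$, $\rho_{\rm bulk}$,
\[
|\rho(\xi\cup\xi')-\rho(\xi)\rho(\xi')|\le C^k\theta^d .
\]
\item[(iv)] The quantities $\lambda$, $\kappa$, $\rho_{\rm edge}(\xi)$ and $\rho_{\rm bulk}(\xi)$ are real analytic in $(\beta,h)$ on all of $(0,\infty)^2$.
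\end{itemize}
\end{theorem}

The bulk limit is moreover the only Gibbs state of the infinite system; see Proposition \ref{PG} for the precise statement. Analyticity allows the crystalline order to be detected in the density.

\begin{corollary}\label{C1}
Fix $\beta>0$. The density $t\mapsto\int_Y\rho_{\rm bulk}(t,y)\,\nu(dy)$ has least period $1$ for all $h>0$, apart from at most a finite set or a sequence tending to $0$.
\end{corollary}

For (\ref{SW}) and (\ref{OCP}) this says that, given $\beta$ and $c$, the least period is $2\pi/cL$ with at most finitely many exceptions in any bounded range of $L$.

For the Laughlin state the clustering extends to all bounded quantum observables. Let $\langle\cdot\rangle_N$ be the expectation in the $N$-particle state at filling $1/p$. This state is built from the Landau orbitals $m=0,\dots,p(N-1)$; see Section \ref{s2.4}.

\begin{theorem}\label{T2}
For every integer $p\ge1$ and every cylinder radius there are $C,\delta>0$ with the following property. Let $0\le a<b\le N$ be integers. Let $O_1,O_2$ be bounded operators, even in the fermionic case, which act on the orbitals $m<pa$ and $m\ge pb$ respectively. Then
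\[
|\langle O_1O_2\rangle_N-\langle O_1\rangle_N\langle O_2\rangle_N|\le C\|O_1\|\,\|O_2\|\,e^{-\delta(b-a)} .
\]
\end{theorem}

Thus the first two questions of \cite{Ja12} are settled for all radii, and the third for all radii outside a discrete set.

Our last result concerns the PDF $p_{\rm left}(s)$ of the leftmost particle $t_1$ of (\ref{SW}) in the limit $N\to\infty$. For $\beta=2$, a right tail with cubic exponent is predicted in \cite[\S4.2]{Fo22} by comparison with the one-dimensional jellium \cite{DKMSS17}, for which see also \cite{CGJ22}. The prediction is checked in \cite{Fo22} for the model (\ref{OCP}), and is left open for (\ref{SW}).

\begin{theorem}\label{T3}
For the ensemble {\rm(\ref{SW})} in the units {\rm(\ref{units})}, and all $\beta,h>0$,
\begin{align}
\log p_{\rm left}(s)&=-\frac{\beta h}{6}s^3-(\beta\log2)s^2+\Big(\frac\beta2-1\Big)s\log s+O(s), && s\to\infty,\label{right}\\
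p_{\rm left}(s)&=\lambda^{-1}e^{-\beta h(s-1/2)^2/2}\big(1+O(e^{hs})\big), && s\to-\infty.\label{left}
\end{align}
\end{theorem}

With $\beta=2$, $c=1/2$ and $s=cLX/2\pi$, the first term of (\ref{right}) is $-LX^3/24\pi$, which is the predicted value.

The transfer operator behind these results is constructed in Section \ref{s3}. Writing the energy in terms of the electric field goes back to Lenard and Baxter \cite{Le61,Ba63}, and the splitting into a one-dimensional part and a short range remainder is used in \cite{AJJ10}. Transfer operators on spaces of holomorphic functions, for spin chains whose interaction is a sum of exponentials, are due to Mayer \cite{Ma80}, with Fock space versions in \cite{HM02,HR08}. A related Fock space underlies the matrix product form of the Laughlin state \cite{ZM12,SW26}. Two further ingredients are needed here. One is an allocation of the energy to slabs which makes the operator compact, although occupation numbers are unbounded and the potential is singular. The other is a proof that the leading eigenvalue is simple and dominant, using no small parameter. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are deduced in Section \ref{s4}, and Theorem \ref{T3} in Section \ref{s5}.

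\section{Interpretations of the PDF (\ref{PDF})}\label{s2}
For ordered coordinates $\sum_{j<k}(t_k-t_j)=\sum_j(2j-N-1)t_j$. Hence, up to an additive constant,
\begin{equation}\label{Hsym}
H_N=\frac h2\sum_{j=1}^N\Big(t_j-\frac N2\Big)^2+\sum_{j<k}\Phi(h|t_j-t_k|;y_j,y_k),\qquad \Phi(x;y,y')=-\frac x2+v(x;y,y').
\end{equation}
It remains to identify $\Phi$ in each example. Assumption (A) will always be evident.

\subsection{The plasma on a cylinder}\label{s2.1}
Take $Y=\mathbb R/2\pi\mathbb Z$ with uniform measure. For each $n\ge1$ use the two functions $n^{-1/2}\cos ny$ and $n^{-1/2}\sin ny$, both with exponent $n$. Then
\[
v=-\log|1-e^{-x+i(y-y')}|,\qquad \Phi=-\frac12\log\Big(4\sinh^2\frac x2+4\sin^2\frac{y-y'}2\Big).
\]
With (\ref{units}), and the angle rescaled by $L/2\pi$, (\ref{Hsym}) gives (\ref{OCP}). For $h$ near a positive number and $0<s\le1$, the quantity $\sinh^2(hs/2)$ is bounded and lies in a narrow sector about the positive axis. So $v(hs;y,y')$ has bounded imaginary part and real part bounded below, which gives (B).

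\subsection{The general $\beta$ Stieltjes--Wigert ensemble}
Take $Y$ to be a point, with $\mu_n=n$ and $f_n=n^{-1/2}$. Then $v(x)=-\log(1-e^{-x})$ and $\Phi(x)=-\log(2\sinh(x/2))$, so we obtain (\ref{SW}). Assumption (B) is the case $y=y'$ of the previous paragraph. The parameter $q$ of \cite{Fo22} equals $e^{-h/2}$.

\subsection{Jellium in a tube}
Let $Y$ be a flat torus of dimension $d-1\ge2$ with uniform measure. Let the functions $\sqrt{2\mu_n}f_n$ be the real orthonormal trigonometric eigenfunctions of $-\Delta_Y$ with eigenvalues $\mu_n^2>0$. Then $\Phi(|x|;y,y')$ is the Coulomb potential of $\mathbb R\times Y$. It is real analytic away from its singularity. Near the singularity it is the sum of a real analytic function and a positive multiple of $(x^2+|y-y'|^2)^{1-d/2}$. For $x=hs$ and $(\beta,h)$ close to real values, $\beta$ times this power has positive real part, while the analytic terms are bounded. So (B) holds.

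\subsection{The Laughlin wave function}\label{s2.4}
Take the magnetic length to be $1$ and the radius to be $1/\gamma$. The orbital $m\in\mathbb Z$ is the normalised multiple of $e^{\gamma mz-x^2/2}$. With the constant chosen as in \cite{JLS09,Ja12}, the wave function is
\[
\Psi_N=\frac{e^{-p^2\gamma^2\sum_{j=0}^{N-1}j^2/2}}{\sqrt{N!}\,(2\pi^{3/2}/\gamma)^{N/2}}\prod_{l=1}^Ne^{-x_l^2/2}\prod_{j<k}(e^{\gamma z_k}-e^{\gamma z_j})^p .
\]
Extract $e^{\gamma z_k}$ from each difference, complete the squares and set $x=p\gamma(t-\frac12)$. This identifies $|\Psi_N|^2$ with the model of Section \ref{s2.1} without walls, and gives
\begin{equation}\label{norm}
\|\Psi_N\|^2=(p\gamma/\sqrt\pi)^NZ_N,\qquad \beta=2p,\quad h=p\gamma^2 .
\end{equation}

\section{A transfer operator and its leading eigenvalue}\label{s3}
From now on $C$ and $c$ denote positive constants which may change from line to line. In Sections \ref{s3.1} and \ref{s3.2} the pair $(\beta,h)$ ranges over a small complex neighbourhood of a point of $(0,\infty)^2$, and constants are uniform there. By (A) and (B) we may suppose that $\Re h\ge c$, $\Re(\beta h)\ge c$ and $\Re(\beta V)\ge-C$. For real $x$, the same assumptions give
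\begin{equation}\label{vb}
v(x;y,y')\ge-Ce^{-\mu_1x}\quad(x>0),\qquad |v(x;y,y')|\le C_\delta e^{-\mu_1x}\quad(x\ge\delta>0).
\end{equation}

On finite configurations $\omega$ in a given region we use the measure $d\omega=\sum_{k\ge0}\frac1{k!}\prod_{j=1}^kdt_j\,\nu(dy_j)$. The number of points is $|\omega|$. We write $V(\omega)$ for the sum of $V$ over the pairs in $\omega$, and $V(\omega,\omega')$ for the sum over $\omega\times\omega'$.

\subsection{Decomposition into slabs}\label{s3.1}
Define the electric field $\cE(t)=\#\{j:t_j<t\}-t$ and the integers $Q_m=\cE(m)$. Let $\omega_m$ be the part of the configuration in the slab $[m-1,m)\times Y$, translated to $[0,1)\times Y$, and put $\sigma_m=(Q_m,\omega_m)$. The space of all pairs $\sigma=(Q,\omega)$ carries the measure $d\sigma$, the product of counting measure and $d\omega$.

The field at the left end of a slab in state $\sigma$ is $Q^-=Q-|\omega|+1$. If $s_1<\dots<s_k$ are the $t$ coordinates of $\omega$, then the displacements $t_j-j+\frac12$ and the field inside the slab are
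\[
u_i=s_i-Q^--i+\tfrac12,\qquad \cE_\sigma(s)=Q^-+\#\{i:s_i<s\}-s .
\]
The harmonic energy can be expressed through either of these. We use the mean of the two expressions,
\[
\en(\sigma)=\frac12\sum_{i=1}^ku_i^2+\frac12\int_0^1\cE_\sigma(s)^2\,ds-\frac1{24}.
\]
Let $\eta$ be the part of the configuration in $t<0$, and $\eta'+N$ the part in $t\ge N$. If the values of $|t|$ in $\eta$ are $d_1>\dots>d_n$, set
\[
\en_\partial(\eta)=\sum_{j=1}^n\big(d_j+j-\tfrac12\big)^2-g(n),\qquad g(n)=\frac{n^3}6-\frac n{24},
\]
and define $\en_\partial(\eta')$ in the same way.

\begin{proposition}\label{P1}
We have
\begin{equation}\label{split}
\sum_{j=1}^N\big(t_j-j+\tfrac12\big)^2=\en_\partial(\eta)+\sum_{m=1}^N\en(\sigma_m)+\en_\partial(\eta'),
\end{equation}
and
\begin{equation}\label{coercive}
\en(\sigma)\ge c(Q^2+|\omega|^3)-C,\qquad \en_\partial(\eta)\ge g(n)+\sum_{j=1}^nd_j^2 .
\end{equation}
\end{proposition}

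\begin{proof}
Between particles $(\cE_\sigma^3)'=-3\cE_\sigma^2$. At $s_i$ the field jumps from $-u_i-\frac12$ to $-u_i+\frac12$, so its cube jumps by $3u_i^2+\frac14$. Hence
\[
Q^3-(Q^-)^3=3\sum_iu_i^2+\frac k4-3\int_0^1\cE_\sigma^2\,ds .
\]
Since $k=Q-Q^-+1$, this reads $\en(\sigma)=\sum_iu_i^2-g(Q)+g(Q^-)$. Sum over the slabs, and use $Q_0=|\eta|$, $Q_N=-|\eta'|$ and the fact that $g$ is odd. The result is (\ref{split}).

The $u_i$ lie within $\frac12$ of $k$ consecutive integers, so $\sum u_i^2\ge ck^3-C$. If $k\ge1$ then $|u_k|\ge|Q|-\frac12$, while if $k=0$ then $|\cE_\sigma|\ge|Q|-1$. This gives the first bound in (\ref{coercive}). The second follows from $\sum_{j=1}^n(j-\frac12)^2=2g(n)$.
\end{proof}

\subsection{The operator}\label{s3.2}
Neighbouring slabs will interact directly. All other interactions will be carried by the modes in (\ref{v}). For $r=(s,y)$ define the sequences
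\[
a(r)_n=e^{-h\mu_n(3/2-s)}f_n(y)\quad(s<1),\qquad b(r)_n=-\beta e^{-h\mu_n(1/2+s)}f_n(y)\quad(s\ge0).
\]
By (A) they are bounded in $\ell^2$. Let $a(\omega)$ and $b(\omega)$ be their sums over $r\in\omega$, and let $D={\rm diag}(e^{-h\mu_n})$. With the bilinear product $b\cdot A=\sum b_nA_n$, (\ref{v}) gives, for configurations in $[0,1)\times Y$,
\begin{equation}\label{modes}
-\beta V(\omega,\omega'+m)=b(\omega')\cdot D^{m-2}a(\omega),\qquad m\ge2 .
\end{equation}
So if we set
\begin{equation}\label{Am}
A_m=\sum_{l\le m-1}D^{m-1-l}a(\omega_l),\qquad\text{so that}\quad A_{m+1}=DA_m+a(\omega_m),
\end{equation}
then the Boltzmann factor between slab $m+1$ and all the slabs $l\le m-1$ is $e^{b(\omega_{m+1})\cdot A_m}$.

Let $\cF$ be the Bargmann--Fock space. It consists of the series $F(A)=\sum_\alpha F_\alpha A^\alpha$, over finitely supported multi-indices, with $\|F\|^2=\sum\alpha!\,|F_\alpha|^2<\infty$. By the Cauchy--Schwarz inequality
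\begin{equation}\label{eval}
\sum_\alpha|F_\alpha A^\alpha|\le\|F\|\,e^{\|A\|^2/2}.
\end{equation}
Thus the elements of $\cF$ are entire functions on $\ell^2$, and bounded subsets of $\cF$ are equicontinuous at each point.

\begin{proposition}\label{P2}
For $a,b\in\ell^2$, the map $(W_{a,b}F)(A)=e^{b\cdot A}F(DA+a)$ is a Hilbert--Schmidt operator on $\cF$, and $\|W_{a,b}\|_{\rm HS}\le Ce^{C(\|a\|^2+\|b\|^2)}$.
\end{proposition}

\begin{proof}
The sum of $\|W_{a,b}A^\alpha\|^2/\alpha!$ over $\alpha$ factorises over the modes. With $D_n=e^{-h\mu_n}$, the factor for mode $n$ is
\[
\frac1\pi\int_{\mathbb C}|e^{b_nw}|^2e^{|D_nw+a_n|^2-|w|^2}\,d^2w=\frac1{1-|D_n|^2}\exp\Big(|a_n|^2+\frac{|b_n+D_n\bar a_n|^2}{1-|D_n|^2}\Big).
\]
The product obeys the required bound, because $|D_n|\le|D_1|<1$ and $\sum|D_n|^2<\infty$. By (\ref{eval}), the continuous extension from polynomials is given by the stated formula.
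\end{proof}

For $\sigma=(Q,\omega)$ and $\sigma'=(Q',\omega')$ define the operator valued kernel
\[
T(\sigma,\sigma')=\chi_{(Q')^-=Q}\;e^{-\beta(h\en(\sigma')/2+V(\omega')+V(\omega,\omega'+1))}\,W_{a(\omega),b(\omega')},
\]
where $\chi$ denotes an indicator. The cubic term in (\ref{coercive}) absorbs all terms quadratic in $|\omega'|$. So there are fixed $c_0>0$ and $C_0\ge1$ with
\begin{equation}\label{kernel}
\|T(\sigma,\sigma')\|_{\rm HS}\le C\exp\big(C_0|\omega|^2-2c_0(Q'^2+|\omega'|^3)\big).
\end{equation}
We use two spaces of measurable $\cF$-valued functions $F(\sigma)=F(\sigma,\cdot)$,
\[
\cH=L^2\big(e^{-c_0(Q^2+|\omega|^3)}d\sigma;\cF\big),\qquad \cB=\Big\{F:\ \sup_\sigma e^{-C_0|\omega|^2}\|F(\sigma)\|<\infty\Big\}.
\]
The natural map $\cB\to\cH$ is bounded. For a configuration $\xi$ in $[0,1)\times Y$ put
\[
(T_\xi F)(\sigma)=\int T\big(\sigma,(Q',\omega'\cup\xi)\big)F(Q',\omega'\cup\xi)\,d\sigma',\qquad T=T_\emptyset .
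\]

The exterior regions are described by a functional and a vector,
\begin{align}
\cL F&=\int e^{-\beta(h\en_\partial(\eta)/2+V(\eta))}F(\sigma_0,A_0)\,d\eta,\nonumber\\
\cR(\sigma,A)&=\int\chi_{Q=-|\eta'|}\,e^{-\beta(h\en_\partial(\eta')/2+V(\eta')+V(\omega,\eta'+1))}e^{b(\eta')\cdot A}\,d\eta' .\label{R}
\end{align}
Here $\eta$ lies in $t<0$ and determines $\sigma_0=(|\eta|,\omega_0)$ and $A_0$, while $\eta'$ lies in $t\ge0$. At a hard wall, the integrand is set to zero unless the exterior configuration is empty. Define $\cL_\xi$ and $\cR_\xi$ by replacing $\eta$ and $\eta'$ in the integrands by $\eta\cup\xi$ and $\eta'\cup\xi$.

\begin{proposition}\label{P3}
The operator $T$ is Hilbert--Schmidt on $\cH$, is holomorphic in $(\beta,h)$ as a bounded operator on $\cH$, and is bounded from $\cH$ to $\cB$. With respect to $\cB$,
\begin{equation}\label{bounds}
\|T_\xi\|\le C,\qquad \|\cL_\xi\|,\ \|\cR_\xi\|\le C\prod_{(t,y)\in\xi}e^{-ct^2}.
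\end{equation}
Split a configuration $\xi$ into its parts $\xi_1,\dots,\xi_N$ in the slabs and its exterior parts $\xi_0,\xi_{N+1}$, each translated as above. Then
\begin{equation}\label{rep}
Z_N=\cL T^N\cR,\qquad Z_N\rho_N(\xi)=\cL_{\xi_0}T_{\xi_1}\cdots T_{\xi_N}\cR_{\xi_{N+1}} .
\end{equation}
\end{proposition}

\begin{proof}
Relative to the finite measure defining $\cH$, the kernel has Hilbert--Schmidt norm at most $Ce^{C_0|\omega|^2}$ by (\ref{kernel}). This is square integrable, so $T$ is Hilbert--Schmidt, and it also shows that $T$ is bounded from $\cH$ to $\cB$. The matrix elements of $T$ are dominated integrals of holomorphic functions, so $T$ is holomorphic. The bound on $T_\xi$ follows from (\ref{kernel}), since $C_0k^2-2c_0k^3$ is bounded above.

For an exterior configuration with $n$ points, (\ref{coercive}) provides a factor $Ce^{-cn^3}\prod e^{-ct^2}$. By (\ref{eval}) and $\|e^{b\cdot A}\|=e^{\|b\|^2/2}$, the other factors are at most $e^{Cn^2}\|F\|_\cB$ in the case of $\cL_\xi$, and at most $e^{Cn^2+|\omega|^2}$ in the case of $\cR_\xi$. As $\int\prod_{(t,y)\in\eta}e^{-ct^2}d\eta<\infty$, we obtain (\ref{bounds}).

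Finally, write out the right hand sides of (\ref{rep}). The indicators force each $Q_m$ to equal $\cE(m)$, and the total number of particles to equal $N$. The harmonic energy is reproduced by (\ref{split}). By (\ref{modes}) and (\ref{Am}), each pair interaction occurs exactly once.
\end{proof}

\subsection{A Perron--Frobenius theorem}\label{s3.3}
Now let $\beta,h$ be real. Let $\cH_{\mathbb R}\subset\cH$ consist of the elements with real coefficients, and set
\[
\cK=\{F\in\cH_{\mathbb R}:\ \text{for almost every $\sigma$, $F(\sigma,A)\ge0$ for all real $A\in\ell^2$}\}.
\]
This is a closed convex cone containing no line. We write $F\ge G$ for $F-G\in\cK$. If $F\in\cK$, then $(TF)(\sigma,A)\ge0$ for every $\sigma$ and every real $A$. As a substitute for an interior point of $\cK$, we use the constant function $\mathbf 1$ together with
\[
U(\sigma,A)=|Q|+|\omega|+\sum_ne^{-h\mu_n/2}A_n^2 ,
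\]
where $A_n$ here denotes the $n$th coordinate of $A$. Both functions belong to $\cK$. The next result is a uniform version of Sawashima's non-supporting property \cite{Sa64}.

\begin{proposition}\label{P4}
Let $F\in\cK$ be non-zero and let $K>0$. For every sufficiently large $n$ there is $c_n>0$ such that $(T^nF)(\sigma,A)\ge c_n$ for all $\sigma$ and real $A$ with $U(\sigma,A)\le K$. In particular
\begin{equation}\label{minor}
T^nF\ge c_n(\mathbf 1-U/K).
\end{equation}
\end{proposition}

\begin{proof}
Let $\cS$ be the set of finite sums of vectors $D^ma(r)$, with $m\ge0$ and $r\in(0,1)\times Y$. We first show that a non-zero $G\in\cF$ cannot vanish on $\cS$. Give the monomial $A^\alpha$ the weight $\sum\mu_n\alpha_n$. By (A), only finitely many monomials have weight below a given bound. So $G$ has a non-zero part $G_0$ of least weight $w$, and $G_0$ is a polynomial. By (\ref{eval}) and dominated convergence, $e^{mhw}G(D^mA)\to G_0(A)$ as $m\to\infty$. If $G$ vanishes on $\cS$, then so does $G_0$, because $D\cS\subset\cS$. Since $\cS$ is closed under addition, the polynomial $G_0$ then vanishes on the linear span of $\cS$. The functions $e^{h\mu_ns}f_n(y)$ are linearly independent by (A), so this span projects onto any finite set of coordinates surjectively. Hence $G_0=0$, a contradiction.

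Choose a countable dense subset of $\cS$ whose elements come from configurations with distinct $t$ coordinates. By the first step, for some element
\[
A_*=\sum_{m=0}^{l-1}D^ma(\omega^{(m)})
\]
of this subset we have $F(\sigma',A_*)>0$ on a set $\Gamma$ of positive measure. Shrink $\Gamma$ so that $(Q')^-$ has a constant value $Q_*$ on it, so that $|\omega'|$, $V(\omega')$ and $\|F(\sigma')\|$ are bounded, and so that $F(\sigma',A_*)$ is bounded away from zero. By equicontinuity there is then $\delta>0$ such that
\begin{equation}\label{target}
F(\sigma',A')\ge\delta\qquad\text{for $\sigma'\in\Gamma$ and real $A'$ with $\|A'-A_*\|\le\delta$}.
\end{equation}

Let $U(\sigma,A)\le K$. Then $|Q|$, $|\omega|$ and $\|DA\|$ are bounded in terms of $K$. So is $|b(r)\cdot A|$, by (A) and the Cauchy--Schwarz inequality. The number $(T^nF)(\sigma,A)$ is an integral over $\sigma_1,\dots,\sigma_n$ of a non-negative weight times $F(\sigma_n,A')$, where
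\[
A'=D^nA+D^{n-1}a(\omega)+\sum_{i=1}^{n-1}D^{n-1-i}a(\omega_i).
\]
We restrict the integral as follows.
\begin{itemize}
\item The last state $\sigma_n$ lies in $\Gamma$.
\item For $0\le m<l$, the configuration $\omega_{n-1-m}$ lies in a fixed small neighbourhood of $\omega^{(m)}$, so that together these slabs contribute a vector within $\delta/2$ of $A_*$.
\item The configurations $\omega_2,\dots,\omega_{n-l-1}$ are empty.
\item The configuration $\omega_1$ has $n-1+Q_*-Q-\sum_m|\omega^{(m)}|$ points. Their $t$ coordinates lie in $[\frac12,1)$ and are at least $1/(10n)$ apart.
\end{itemize}
For large $n$ the number of points of $\omega_1$ lies between $0$ and $2n$. It is chosen to make $Q_{n-1}=Q_*$, so all the indicators are satisfied. Moreover $\|A'-A_*\|\le\delta/2+Cne^{-h\mu_1n}$, so (\ref{target}) applies for large $n$. For such a fixed $n$, all fields and particle numbers are bounded, and all distances in $t$ other than those within $\omega_n$ or $\omega$ are bounded away from zero. Hence the weight is bounded away from zero, uniformly in $(\sigma,A)$. The same is true of the measure of the restricted region, since $\nu$ has full support and $Q$ takes finitely many values. This gives $c_n$. Where $U>K$, the right hand side of (\ref{minor}) is negative.
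\end{proof}

\begin{proposition}\label{P5}
There are $\lambda>0$, $0<\theta<1$, $\phi\in\cB$ and a bounded functional $\ell$ on $\cH$ with $\ell(\phi)=1$, such that
\begin{equation}\label{gap}
\lambda^{-n}T^n=P+O(\theta^n),\qquad PF=\ell(F)\phi,
\end{equation}
in operator norm on both $\cH$ and $\cB$. Moreover $\ell(F)>0$ for all non-zero $F\in\cK$, and $\phi$ has a positive lower bound on each set $\{A\text{ real},\ U\le K\}$.
\end{proposition}

\begin{proof}
We begin with an observation.
\begin{itemize}
\item[$(*)$] If a bounded linear map $M$ on $\cH_{\mathbb R}$ takes $\cK$ into a closed convex cone containing no line, and $M\mathbf 1=0$, then $M=0$.
\end{itemize}
Indeed, let $G$ be a real polynomial in finitely many coordinates of $A$, with coefficients that are bounded functions of $\sigma$. Then $\delta G^2\pm2G+\delta^{-1}\mathbf 1\in\cK$. Applying $M$ and letting $\delta\to0^+$ shows that $MG=0$. Such $G$ are dense, which proves $(*)$.

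Let $\lambda$ be the spectral radius of $T$ on $\cH$. Restricting the integral for $Z_N$ to $|t_j-j+\frac12|\le\frac14$ and using (\ref{vb}) gives $Z_N\ge c^N$. So $\lambda>0$ by (\ref{rep}). As $T$ is compact, its spectrum on the circle of radius $\lambda$ consists of finitely many eigenvalues $\lambda\zeta$, with spectral projections $P_\zeta$ of finite rank. Write $TP_\zeta=\lambda\zeta(1+N_\zeta)P_\zeta$ with $N_\zeta$ nilpotent. Let $d\ge0$ be the largest integer for which some $N_\zeta^dP_\zeta$ is non-zero. Choose $n_i\to\infty$ with $\zeta^{n_i}\to1$ for every $\zeta$. Then
\[
\binom{n_i}{d}^{-1}\lambda^{-n_i}T^{n_i}\to M:=\sum_\zeta N_\zeta^dP_\zeta\ne0 .
\]
Thus $M$ is real, preserves $\cK$ and commutes with $T$. By $(*)$, $M\mathbf 1\ne0$.

Suppose $d\ge1$. Then $M^2=0$. For any $K$, (\ref{minor}) with $F=M\mathbf 1$ gives
\[
0=MT^nM\mathbf 1\ge c_n(M\mathbf 1-MU/K).
\]
So $MU/K-M\mathbf 1\in\cK$ for all $K$, and hence $-M\mathbf 1\in\cK$. This forces $M\mathbf 1=0$, a contradiction. Therefore $d=0$, and $M$ is the projection $P=\sum P_\zeta$.

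Consider the finite dimensional space $\cV=P\cH_{\mathbb R}$ and the closed cone $\cK_\cV=\cK\cap\cV$. The restriction $S$ of $T/\lambda$ to $\cV$ preserves $\cK_\cV$, and so does $S^{-1}=\lim S^{n_i-1}$. The vector $P\mathbf 1$ is interior to $\cK_\cV$ in $\cV$. Otherwise some non-zero functional $f$ on $\cV$ would be non-negative on $\cK_\cV$ and vanish at $P\mathbf 1$, and $f\circ P$ would contradict $(*)$. So we can fix $K$ so large that $P(\mathbf 1-U/K)$ is also interior.

If $F\in\cK_\cV$ is non-zero, applying $P$ to (\ref{minor}) gives $S^nF\ge c_nP(\mathbf 1-U/K)$. Thus $S^nF$ is interior, and hence so is $F$. It follows that $\cK_\cV\setminus\{0\}$ is a non-empty proper subset of $\cV\setminus\{0\}$ which is both open and closed. This is possible only if $\dim\cV=1$.

Take $\phi$ to be a non-zero element of $\cK_\cV$. Then $T\phi=\lambda\phi$, and (\ref{gap}) holds on $\cH$. We identify $\phi$ with $T\phi/\lambda\in\cB$. The estimate on $\cB$ follows on factoring $T^n$ as $\cB\to\cH\to\cH\to\cB$, with $T^{n-1}$ in the middle. Applying $\ell$ to (\ref{minor}) gives $\lambda^n\ell(F)\ge c_n\ell(\mathbf 1-U/K)>0$. The bound on $\phi$ is Proposition \ref{P4} with $F=\phi$.
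\end{proof}

\section{Proof of Theorem \ref{T1} and its consequences}\label{s4}
\subsection{Limits, clustering and analyticity}\label{s4.1}
Put $\hat T_\xi=T_\xi/\lambda$. The empty exterior configuration alone shows that $\cL\phi>0$ and that $\cR$ is a non-zero element of $\cK$. So (\ref{rep}) and (\ref{gap}) give (i), with $\kappa=(\cL\phi)\,\ell(\cR)>0$. In particular $\lambda^{-N}Z_N$ is bounded above and away from zero.

Let $\xi$ have $k$ points. In the product $\hat T_{\xi_1}\cdots\hat T_{\xi_N}$ at most $k$ factors differ from $\hat T$, and the powers of $\hat T$ are uniformly bounded. So (\ref{bounds}) gives
\begin{equation}\label{Ruelle}
\rho_N(\xi)\le C^k\prod_{(t,y)\in\xi}e^{-c\,{\rm dist}(t,[0,N])^2}.
\end{equation}
For the same reason, a run of $d$ consecutive factors $\hat T$ can be replaced by $P$ with error at most $C^k\theta^d$. Doing this at the right end, and then at the left end, proves (ii) with
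\begin{equation}\label{limits}
\rho_{\rm edge}(\xi)=\frac{\cL_{\xi_0}\hat T_{\xi_1}\cdots\hat T_{\xi_m}\phi}{\cL\phi},\qquad
\rho_{\rm bulk}(\xi)=\ell\big(\hat T_{\xi_{-m}}\cdots\hat T_{\xi_m}\phi\big).
\end{equation}
Here $m$ is any sufficiently large integer, and in the second formula all of $\mathbb R\times Y$ is divided into slabs. That formula is invariant under $\xi\mapsto\xi+1$ and does not involve $\cL$ or $\cR$.

For (iii) it is enough to treat $\rho_N$. If some point is further than $d/3$ from $[0,N]$, both terms are small by (\ref{Ruelle}). Otherwise at least $d/3-2$ of the slabs $1,\dots,N$ separate $\xi$ from $\xi'$. Replace this run by $P$ in $\rho_N(\xi\cup\xi')$, $\rho_N(\xi)$ and $\rho_N(\xi')$, and replace $\lambda^{-N}Z_N$ by $\kappa$. Since $P$ has rank one, the three resulting expressions are $XX'$, $X$ and $X'$, where
\[
X=\frac{\cL_{\xi_0}\hat T_{\xi_1}\cdots\phi}{\cL\phi},\qquad X'=\frac{\ell(\cdots\hat T_{\xi'_N}\cR_{\xi'_{N+1}})}{\ell(\cR)} .
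\]
This proves (iii), after replacing $\theta$ by $\theta^{1/3}$.

For (iv), recall that $T$ is holomorphic and that $\lambda$ is a simple, strictly dominant eigenvalue at real parameters. By analytic perturbation theory \cite[Ch.~VII]{Ka76}, $\lambda$ and $P$ extend holomorphically to a complex neighbourhood of any real point, and (\ref{gap}) holds uniformly there for some $\theta<1$. The bounds of Proposition \ref{P3} are uniform as well. The functions $\lambda^{-N}Z_N$, $\lambda^{-N}Z_N\rho_N(\xi)$ and $\lambda^{-N}Z_N\rho_N(\xi+\lfloor N/2\rfloor)$ are holomorphic, as is seen from their defining integrals. They converge uniformly, so their limits are holomorphic. The first limit is $\kappa$, which does not vanish near the real point. This proves (iv), with bounds on the neighbourhood that depend on $\xi$ only through $k$. \qed

\begin{remark}
1.~By (\ref{Ruelle}), the functions (\ref{limits}) determine point processes, to which the finite systems converge. \\
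2.~The origin $x=0$ in (\ref{units}) is $t=N/2$. So the limits there along even and odd $N$ differ by half a period, as in the $\beta=2$ formulas of \cite{Fo94,Fo22}. \\
3.~For (\ref{SW}) at $\beta=2$, the known normalisation reads $Z_N=(\pi/h)^{N/2}\prod_{j=1}^{N-1}(1-q^j)^{N-j}$ with $q=e^{-h/2}$. This agrees with (i), with $\lambda=\sqrt{\pi/h}\prod_{j\ge1}(1-q^j)$ and $\kappa=\prod_{j\ge1}(1-q^j)^{-j}$. \\
4.~The proof gives no explicit value of $\theta$ and no uniformity as $h\to0$. It therefore says nothing about freezing in the plane.
\end{remark}

\subsection{The period of the density}
We prove Corollary \ref{C1} by continuation from large $h$. That analyticity would serve this purpose was pointed out in \cite{JLS09}, following \cite{Ku74}. Take no walls and write $u_j=t_j-j+\frac12$. By (ii) and (\ref{Ruelle}),
\[
B(h):=-\int_0^1\!\!\int_Y\rho_{\rm bulk}(t,y)\cos(2\pi t)\,\nu(dy)\,dt=\lim_{N\to\infty}\frac1N\Big\langle\sum_{j=1}^N\cos2\pi u_j\Big\rangle .
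\]
This function is real analytic by Section \ref{s4.1}, and the least period is $1$ whenever $B(h)\ne0$. So it suffices to show that $B(h)\to1$ as $h\to\infty$.

Let $h\ge1$; in this paragraph constants do not depend on $h$. Restricting to $|u_j|\le1/(4\sqrt h)$ and using (\ref{vb}) gives $Z_N\ge(c/\sqrt h)^N$. A pair $j<k$ with $t_k-t_j<(k-j)/2$ has $\max(|u_j|,|u_k|)>(k-j)/4$. So there are at most $8\sum|u_j|$ such pairs, and (\ref{vb}) gives
\[
\sum_{j<k}V(r_j,r_k)\ge-C\sum_{j=1}^N(1+|u_j|).
\]
Dropping the ordering, we obtain
\[
\Big\langle e^{\beta h\sum_ju_j^2/4}\Big\rangle\le\frac1{Z_N}\Big(\int_{-\infty}^\infty e^{-\beta hu^2/4+C(1+|u|)}\,du\Big)^N\le C^N .
\]
By Jensen's inequality $\langle\sum u_j^2\rangle\le CN/h$. Hence $1\ge B(h)\ge1-C/h$. \qed

\begin{remark}
We have not shown that the exceptional set is empty. Broken translation symmetry of the full state of the plasma holds at every width by \cite{AJJ10}.
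\end{remark}

\subsection{Uniqueness of the Gibbs state}
Consider locally finite labelled configurations $(r_j)_{j\in\mathbb Z}$ with $t_j$ increasing, and put $Q_m=\max\{j:t_j<m\}-m$. We call a law on such configurations a Gibbs state if it has two properties. First, $\sup_m\langle|Q_m|\rangle<\infty$. Second, for each integer $M\ge1$, conditionally on the labelled particles outside $[-M,M)\times Y$, those inside have PDF proportional to $e^{-\beta H}$. Here $H$ is the sum of those terms of (\ref{PDF}), with indices now in $\mathbb Z$, which involve a particle inside.

\begin{proposition}\label{PG}
For all $\beta,h>0$ there is exactly one Gibbs state. Its correlation functions are $\rho_{\rm bulk}$.
\end{proposition}

\begin{proof}
For a function $f$ of $\sigma_{-l+1},\dots,\sigma_l$ with $|f|\le1$, let $\hat T[f]$ be $\hat T^{2l}$ with $f$ inserted under the integral. Shift the positions and labels of the finite system by $\lfloor N/2\rfloor$. As in Section \ref{s4.1}, $\langle f\rangle\to\ell(\hat T[f]\phi)$, uniformly in $f$. Inserting $|Q_m|$ instead and using (\ref{kernel}) gives $\langle|Q_m|\rangle\le C$. By (\ref{vb}) and (\ref{Ruelle}), the potential produced in a fixed region by the particles beyond distance $d$ tends to zero in mean as $d\to\infty$, uniformly in $N$. So the conditional laws pass to the limit, which is therefore a Gibbs state.

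Conversely, take any Gibbs state. Since $|\omega_m|=Q_m-Q_{m-1}+1$, the variable
\[
X_M=|Q_{-M}|+|Q_M|+\sum_{i\ge0}e^{-h\mu_1i}\big(|\omega_{-M-i}|+|\omega_{M+1+i}|\big)
\]
has mean bounded in $M$. Let $\eta'+M$ be the configuration in $t\ge M$. The conditional mean of $f$ given the outside is
\begin{equation}\label{cond}
\frac{(\hat T^{M-l}\hat T[f]\hat T^{M-l}G)(\sigma_{-M},A_{-M})}{(\hat T^{2M}G)(\sigma_{-M},A_{-M})},\qquad G(\sigma,A)=\chi_{Q=Q_M}e^{-\beta V(\omega,\eta'+1)+b(\eta')\cdot A}.
\end{equation}
On the event $X_M\le K$, the quantities $\|G\|_\cB$, $\|A_{-M}\|$ and $U(\sigma_{-M},A_{-M})$ are bounded. So $\phi(\sigma_{-M},A_{-M})\ge c$. Also $\sum_ne^{h\mu_n/2}b(\eta')_n^2$ is bounded, so $b(\eta')$ ranges over a compact subset of real $\ell^2$. The function $b\mapsto\ell(\chi_{\sigma=(Q_M,\emptyset)}e^{b\cdot A})$ is continuous and positive, and its value at $b(\eta')$ is at most $\ell(G)$. Hence $\ell(G)\ge c$.

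By (\ref{gap}), the ratio in (\ref{cond}) therefore tends to $\ell(\hat T[f]\phi)$ uniformly on this event. The complement has probability at most $C/K$. Letting $M\to\infty$ and then $K\to\infty$ gives $\langle f\rangle=\ell(\hat T[f]\phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We use the following algebraic facts, which hold for every radius; see \cite[Lemma 3]{JLS09} and \cite[\S4.1]{Ja12}. Expand $\Psi_N$ in the orthonormal occupation number basis, labelled by $\mathbf m=(m_1\le\dots\le m_N)$. Only labels with
\begin{equation}\label{dom}
m_1+\dots+m_k\ge pk(k-1)/2\qquad(0\le k\le N)
\end{equation}
occur, and equality holds for $k=N$. Call $k$ a renewal point of $\mathbf m$ if there is equality in (\ref{dom}). The component of $\Psi_N$ on the labels with a renewal point at $k$ is $\Psi_k\otimes\Psi_{N-k}$. Here the first factor occupies orbitals below $pk$, and the second is shifted by $pk$.

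Multiply $\Psi_N$ by $(p\gamma\lambda/\sqrt\pi)^{-N/2}$, which preserves this factorisation. By (\ref{norm}) and Theorem \ref{T1}(i), the squared norms are now $\alpha_N=\kappa+O(\theta^N)$, with $\alpha_0=1$. Let $\pi_n\le\alpha_n$ be the squared norm of the component of $\Psi_n$ with no renewal point strictly between $0$ and $n$. Decomposing by the first renewal point gives $\alpha_N=\sum_{n=1}^N\pi_n\alpha_{N-n}$. Hence
\[
\sum_{n\ge1}\pi_nw^n=1-\Big(\sum_{N\ge0}\alpha_Nw^N\Big)^{-1},\qquad|w|<1 .
\]
The series on the right is $\kappa/(1-w)$ plus a function analytic in $|w|<1/\theta$. So the left side continues analytically to $w=1$. Its coefficients are non-negative, so by Pringsheim's theorem its radius of convergence exceeds $1$. Thus $\pi_n\le Ce^{-cn}$. The component of $\Psi_N$ with no renewal point in a given interval $[k,k+d]\subset[0,N]$ therefore has squared norm
\begin{equation}\label{norenewal}
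\sum_{i<k,\ j>k+d}\alpha_i\pi_{j-i}\alpha_{N-j}\le C\sum_{n>d}n\pi_n\le Ce^{-cd}.
\end{equation}

We may suppose that $\|O_1\|,\|O_2\|\le1$ and $d=\lfloor(b-a)/3\rfloor\ge1$. Let $I_1=[a,a+d]$ and $I_2=[b-d,b]$. Let $\tilde\Psi$ be the component of $\Psi_N$ with a renewal point in each of these intervals. By (\ref{norenewal}), $\|\Psi_N-\tilde\Psi\|\le Ce^{-cd}$. Decomposing by the first renewal point $i$ in $I_1$ and the last renewal point $j$ in $I_2$ gives
\[
\tilde\Psi=\sum_{i\in I_1}\sum_{j\in I_2}\Lambda_i\otimes\Psi_{j-i}\otimes\Lambda_j',
\]
where $\Lambda_i$ is a component of $\Psi_i$, and $\Lambda'_j$ is a component of $\Psi_{N-j}$.

We claim that $O_1O_2$ has no matrix elements between distinct terms of this sum. Define
\[
\Theta_{\mathbf m}(x)=\sum_{l=0}^{N-1}\big(px-\tfrac12-pl\big)_+-\sum_{l=1}^N\big(px-\tfrac12-m_l\big)_+ .
\]
The second sum equals $\max_n\big(n(px-\frac12)-m_1-\dots-m_n\big)$. The first has the same form, and for an integer $x=k\in[0,N]$ its maximum is attained only at $n=k$. So by (\ref{dom}) we have $\Theta_{\mathbf m}(k)\ge0$, with equality exactly when $k$ is a renewal point. If $O_1O_2$ connects two labels $\mathbf m,\mathbf m'$ occurring in $\tilde\Psi$, their occupation numbers agree on the orbitals $pa,\dots,pb-1$. Then $\Theta_{\mathbf m}-\Theta_{\mathbf m'}$ is affine on $[a,b]$. It is non-positive at renewal points of $\mathbf m$ and non-negative at those of $\mathbf m'$. So it has a zero in each of the disjoint intervals $I_1,I_2$, and vanishes on $[a,b]$. Thus $\mathbf m$ and $\mathbf m'$ have the same renewal points in $[a,b]$, which proves the claim.

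It follows that
\[
\langle\tilde\Psi,O_1O_2\tilde\Psi\rangle=\sum_{i,j}\langle\Lambda_i,O_1\Lambda_i\rangle\,\alpha_{j-i}\,\langle\Lambda_j',O_2\Lambda_j'\rangle ,
\]
and the absolute values of the terms sum to at most $\alpha_N$. Since $j-i\ge d$, replacing $\alpha_{j-i}$ by $\kappa$ gives
\[
\langle O_1O_2\rangle_N=F_1(O_1)F_2(O_2)+O(e^{-cd})
\]
for two linear functionals $F_1,F_2$. Apply this also with one or both operators equal to the identity. We find that $\langle O_1O_2\rangle_N\langle1\rangle_N$ and $\langle O_1\rangle_N\langle O_2\rangle_N$ both equal $F_1(O_1)F_2(O_2)F_1(1)F_2(1)+O(e^{-cd})$. \qed

\section{The leftmost particle of the Stieltjes--Wigert ensemble}\label{s5}
In this section $Y$ is a point, $v(x)=-\log(1-e^{-x})\ge0$, and there are no walls. The gap probability $\Pr(t_1>s)$ has the usual expansion in integrals of the correlation functions over $(-\infty,s)$. By (\ref{Ruelle}) and Theorem \ref{T1}(ii), it converges as $N\to\infty$ to a continuous function $E(s)$ with $E(-\infty)=1$.

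\subsection{A Selberg integral estimate}
For large $s$, the condition $t_1>s$ pushes the first $K=\lfloor s\rfloor$ particles into a layer next to $s$. Define
\[
I(\tau_*)=\int_{0<\tau_1<\dots<\tau_K<\tau_*}e^{-\beta H_K(s+\tau_1,\dots,s+\tau_K)}\,d\tau_1\cdots d\tau_K .
\]

\begin{proposition}\label{P6}
As $s\to\infty$, both $\log I(\infty)$ and $\log I(h^{-1}\log K)$ are given by the right hand side of {\rm(\ref{right})}.
\end{proposition}

\begin{proof}
Put $w_j=e^{-h\tau_j}$ and $\Delta=\prod_{j<k}(w_j-w_k)$. The pair energy equals $-\log\Delta-h\sum_j(K-j)\tau_j$. Hence
\begin{equation}\label{pile}
H_K=\frac h2\sum_{j=1}^K\big(s-j+\tfrac12\big)^2+h\sum_{j=1}^K\Big(\big(s-K+\tfrac12\big)\tau_j+\frac{\tau_j^2}2\Big)-\log\Delta .
\end{equation}
The first term is $hs^3/6+O(s)$.

For the upper bound, drop the terms linear in $\tau_j$ and use $e^{-\beta h\tau^2/2}d\tau\le C\,|dw|$. What remains is $C^K/K!$ times the Selberg integral \cite[Ch.~4]{Fo10}
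\[
\int_{[0,1]^K}|\Delta|^\beta\,dw=\prod_{j=0}^{K-1}\frac{\Gamma(1+j\beta/2)^2\,\Gamma(1+(j+1)\beta/2)}{\Gamma(2+(K+j-1)\beta/2)\,\Gamma(1+\beta/2)} .
\]
By Stirling's formula its logarithm is $-\beta K^2\log2+\frac\beta2K\log K+O(K)$. This bounds $\log I(\infty)$ from above as required.

For the lower bound, let $\varrho$ be the arcsine density on $[1/K,1]$. It satisfies $\varrho\ge2/\pi$ and
\[
\iint\log|w-w'|\,\varrho(w)\varrho(w')\,dw\,dw'=\log\frac{1-1/K}4 ,
\]
and the integrals $\int\varrho\log\varrho$ and $\int\varrho(w)\log^2w\,dw$ are bounded in $K$. Cut $[1/K,1]$ into $K$ intervals of equal mass. Each has length at most $\pi/2K$. Let the $w_j$ be independent, with $w_j$ having density $K\varrho$ on the $j$th interval from the right, and let $w_j'$ be an independent copy of $w_j$. Then
\[
2\langle\log\Delta\rangle=K^2\log\frac{1-1/K}4-\sum_{j=1}^K\langle\log|w_j-w_j'|\rangle\ge-K^2\log4+K\log K-CK .
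\]
The logarithm of the joint density has mean $K\log K+O(K)$, and the middle term of (\ref{pile}) has mean $O(K)$. Since $d\tau\ge|dw|/h$, Jensen's inequality with respect to this joint density gives
\[
\log I(h^{-1}\log K)\ge-\frac{\beta h}6s^3-\beta K^2\log2+\Big(\frac\beta2-1\Big)K\log K-CK .
\]
As $K=s+O(1)$, the two bounds match.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We first show that $\log E(s)$ is given by the right hand side of (\ref{right}). Drop the interaction and the ordering between the first $K$ particles and the rest. This gives $\Pr(t_1>s)\le I(\infty)Z_{N-K}/Z_N$, and so $E(s)\le\lambda^{-K}I(\infty)$.

For a lower bound, note that $\Pr(t_1>0)$ is the ratio of the partition functions with and without a left wall. By Theorem \ref{T1} it is bounded away from zero. Also $\langle\sum_ke^{-ht_k}\rangle\le C$ by (\ref{Ruelle}). So for a large fixed $M$, the event
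\begin{equation}\label{event}
t_1>0,\qquad\sum_ke^{-ht_k}\le M
\end{equation}
has probability at least $c$ for every number of particles. Let $J=\lceil2h^{-1}\log K\rceil+5$, and restrict the integral for $\Pr(t_1>s)$ as follows.
\begin{itemize}
\item The first $K$ particles lie in $(s,s+h^{-1}\log K)$.
\item The next $J$ particles lie in $[K+J-2,K+J-1]$, at least $1/(2J)$ apart.
\item The remaining particles satisfy (\ref{event}) after translation by $-K-J$.
\end{itemize}
On their own, the first group contributes $I(h^{-1}\log K)$, the second at least $e^{-CJ^3}$, and the third at least $cZ_{N-K-J}$. The first two groups are at least $h^{-1}\log K$ apart, so their mutual energy is $O(J)$. By (\ref{vb}) and (\ref{event}), each of the first $K+J$ particles has energy $O(1)$ with the third group. Letting $N\to\infty$ gives $E(s)\ge e^{-CK}I(h^{-1}\log K)$. Proposition \ref{P6} now gives the asserted form of $\log E(s)$.

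Next we pass to the density. Since $v$ is convex, $H_N$ is convex on the ordered sector. By Pr\'ekopa's theorem \cite{Pr73}, the law of $t_1$ is log-concave, and so is its limit. The limit has no atoms, so it has a log-concave density $p_{\rm left}$, which is non-increasing for large $s$. For such $s$,
\[
E(s)-E(s+1)\le p_{\rm left}(s)\le sE(s-1/s).
\]
The form of $\log E$ shows that $E(s+1)/E(s)\to0$ and that $\log E(s-1/s)=\log E(s)+O(s)$. This proves (\ref{right}).

Finally, the density of $t_1$ at finite $N$ is
\[
\frac{Z_{N-1}}{Z_N}\,e^{-\beta h(s-1/2)^2/2}\Big\langle\prod_{k=1}^{N-1}\big(1-e^{h(s-1-t_k)}\big)_+^\beta\Big\rangle ,
\]
with the average taken in the system of $N-1$ particles. We have $(1-x)_+^\beta\ge1-\max(1,\beta)x$ for $x\ge0$, and $\langle\sum_ke^{-ht_k}\rangle\le C$. So the average lies between $1-Ce^{hs}$ and $1$, uniformly in $N$. These bounds pass to the limiting density, which is continuous, and $Z_{N-1}/Z_N\to1/\lambda$. This proves (\ref{left}). \qed

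\begin{remark}
Up to $O(s)$, the first two terms of (\ref{right}) combine to $-\frac{\beta h}6(s+h^{-1}\log4)^3$. The cubic is thus centred at $hs=\log\frac14$ for every $\beta$. This is the point about which the $\beta=2$ edge kernel is scaled in \cite{Fo22} to obtain the Airy kernel.
\end{remark}

\begin{thebibliography}{DKMSS17}

\bibitem[AGL01]{AGL01} M.~Aizenman, S.~Goldstein and J.L.~Lebowitz, \emph{Bounded fluctuations and translation symmetry breaking in one-dimensional particle systems}, J. Stat. Phys. \textbf{103} (2001), 601--618.

\bibitem[AJJ10]{AJJ10} M.~Aizenman, S.~Jansen and P.~Jung, \emph{Symmetry breaking in quasi-1D Coulomb systems}, Ann. Henri Poincar\'e \textbf{11} (2010), arXiv:1008.3678.

\bibitem[Ba63]{Ba63} R.J.~Baxter, \emph{Statistical mechanics of a one-dimensional Coulomb system with a uniform charge background}, Proc. Cambridge Philos. Soc. \textbf{59} (1963), 779--787.

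\bibitem[BL26]{BL26} J.~Boursier and T.~Lebl\'e, \emph{Existence of a fluid phase for the two-dimensional one-component plasma}, arXiv:2611.17174.

\bibitem[CGJ22]{CGJ22} D.~Chafa\"{\i}, D.~Garc\'{\i}a-Zelada and P.~Jung, \emph{At the edge of a one-dimensional jellium}, Bernoulli \textbf{28} (2022), arXiv:2012.04633.

\bibitem[CFS83]{CFS83} Ph.~Choquard, P.J.~Forrester and E.R.~Smith, \emph{The two-dimensional one-component plasma at $\Gamma=2$: the semiperiodic strip}, J. Stat. Phys. \textbf{33} (1983), 13--22.

\bibitem[DKMSS17]{DKMSS17} A.~Dhar, A.~Kundu, S.N.~Majumdar, S.~Sabhapandit and G.~Schehr, \emph{Exact extremal statistics in the classical 1D Coulomb gas}, Phys. Rev. Lett. \textbf{119} (2017), 060601.

\bibitem[Fo94]{Fo94} P.J.~Forrester, \emph{Properties of an exact crystalline many-body ground state}, J. Stat. Phys. \textbf{76} (1994), 331--346.

\bibitem[Fo10]{Fo10} P.J.~Forrester, \emph{Log-gases and random matrices}, Princeton University Press, 2010.

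\bibitem[Fo22]{Fo22} P.J.~Forrester, \emph{Global and local scaling limits for the $\beta=2$ Stieltjes--Wigert random matrix ensemble}, Random Matrices Theory Appl. \textbf{11} (2022), arXiv:2011.11783.

\bibitem[HM02]{HM02} J.~Hilgert and D.H.~Mayer, \emph{Transfer operators and dynamical zeta functions for a class of lattice spin models}, arXiv:math/0203191.

\bibitem[HR08]{HR08} J.~Hilgert and F.~Rilke, \emph{Meromorphic continuation of dynamical zeta functions via transfer operators}, arXiv:math/0701097.

\bibitem[Ja12]{Ja12} S.~Jansen, \emph{Fermionic and bosonic Laughlin state on thick cylinders}, J. Math. Phys. \textbf{53} (2012), arXiv:1109.4022.

\bibitem[JLS09]{JLS09} S.~Jansen, E.H.~Lieb and R.~Seiler, \emph{Symmetry breaking in Laughlin's state on a cylinder}, Comm. Math. Phys. \textbf{285} (2009), arXiv:0711.1467.

\bibitem[Ka76]{Ka76} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

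\bibitem[Ku74]{Ku74} H.~Kunz, \emph{The one-dimensional classical electron gas}, Ann. Physics \textbf{85} (1974), 303--335.

\bibitem[Le61]{Le61} A.~Lenard, \emph{Exact statistical mechanics of a one-dimensional system with Coulomb forces}, J. Math. Phys. \textbf{2} (1961), 682--693.

\bibitem[Li26]{Li26} Y.-T.~Li, \emph{Uniform Airy expansions for Ramanujan's function and the Stieltjes--Wigert edge kernel}, arXiv:2607.27504.

\bibitem[Ma80]{Ma80} D.H.~Mayer, \emph{The Ruelle--Araki transfer operator in classical statistical mechanics}, Lecture Notes in Physics \textbf{123}, Springer, 1980.

\bibitem[OA26]{OA26} OpenAI, \emph{A Fock-space inequality and the Laughlin spectral gap}, preprint (2026), github.com/openai/math.

\bibitem[Pr73]{Pr73} A.~Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) \textbf{34} (1973), 335--343.

\bibitem[SWK04]{SWK04} L.~\v{S}amaj, J.~Wagner and P.~Kalinay, \emph{Translation symmetry breaking in the one-component plasma on the cylinder}, J. Stat. Phys. \textbf{117} (2004), arXiv:cond-mat/0407346.

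\bibitem[Sa64]{Sa64} I.~Sawashima, \emph{On spectral properties of some positive operators}, Natur. Sci. Rep. Ochanomizu Univ. \textbf{15} (1964), 53--64.

\bibitem[SW26]{SW26} S.~Schraven and S.~Warzel, \emph{Fractional quantum Hall states: infinite matrix product representation and its implications}, arXiv:2601.12165.

\bibitem[TK14]{TK14} Y.~Takahashi and M.~Katori, \emph{Oscillatory matrix model in Chern--Simons theory and Jacobi-theta determinantal point process}, J. Math. Phys. \textbf{55} (2014), 093302.

\bibitem[ZM12]{ZM12} M.P.~Zaletel and R.S.K.~Mong, \emph{Exact matrix product states for quantum Hall wave functions}, Phys. Rev. B \textbf{86} (2012), 245305.

\end{thebibliography}
\end{document}
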